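\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Transport on Directed Percolation Clusters at Three-Loop Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider random resistor diode networks at the onset of directed percolation in $d=5-\epsilon$
dimensions. Their resistance exponent $\phi$ has been known to two-loop order. We determine it to
three-loop order in terms of the geometric exponents, whose three-loop expansions are in the literature:
$\phi=(1+6\nu_\parallel+\gamma-8\nu_\perp)/4+[5-16\ln(4/3)]\,\epsilon^2/576+0.00063(2)\,\epsilon^3+O(\epsilon^4)$.
This is the first order at which reverse-biased diodes contribute. We also derive the identity that
fixes the dimension $D_B$ of the geometric backbone to all orders. The bonds that actually carry current
have the smaller dimension $D_B-0.010(1)\,\epsilon^3+O(\epsilon^4)$.
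\end{abstract}

\maketitle

\noindent
Directed percolation (DP) describes connectivity in a random medium with a preferred direction, and it is
the standard example of a transition into an absorbing state~\cite{hin,jt}. Its simplest transport problem
is Redner's random resistor diode network (RDN)~\cite{redner}. Each bond of a $d$-dimensional lattice is,
at random, a resistor, an insulator, or an ideal diode, which is ohmic under forward bias and blocks
otherwise. At the transition to the directed phase, the mean resistance between two connected terminals at
longitudinal distance $t$ grows as $M_R\sim t^{\phi/\nu_\parallel}$.

Janssen and Stenull~\cite{js} built a field theory for the RDN and found
\begin{equation}
\phi=1+\frac{\epsilon}{24}+\frac{151-314\Lambda}{6912}\,\epsilon^2+O(\epsilon^3),
\qquad \epsilon=5-d,\quad \Lambda=\ln\frac43 .
\label{old}
\end{equation}
They also checked the backbone relation $D_B=d-2\beta/\nu_\perp$ to two loops and asked for the Ward
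identity behind it. Later work treated nonlinear bonds and the moments of the current
distribution~\cite{sj}, to at most two loops, and tested the predictions by simulation~\cite{hsj}.
Adzhemyan {\em et al.}~\cite{adz} have since computed the geometric exponents $\eta$, $z$ and $\nu_\perp$
to three loops. To our knowledge, Eq.~(\ref{old}) is still the highest order available for $\phi$.

In the first part of this letter we obtain the next order. In the second we turn to the backbone. We work
within renormalized perturbation theory and, as in Ref.~\cite{js}, take the theory to be multiplicatively
renormalizable. We write $\nu_\parallel=z\nu_\perp$, $\theta=-\eta/z$ and
$\gamma=\nu_\parallel(1+\theta)$, where~\cite{jt}
\begin{align}
\eta&=-\frac{\epsilon}{6}-\frac{25+322\Lambda}{1728}\,\epsilon^2+\eta_3\epsilon^3+\dots,\qquad
z=2-\frac{\epsilon}{12}-\frac{67+118\Lambda}{3456}\,\epsilon^2+z_3\epsilon^3+\dots,\nonumber\\
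\nu_\perp&=\frac12+\frac{\epsilon}{16}+\frac{107-34\Lambda}{4608}\,\epsilon^2+\nu_3\epsilon^3+\dots .
\label{geo}
\end{align}
The coefficients $\eta_3$, $z_3$, $\nu_3$ are those computed in Ref.~\cite{adz}. We abbreviate
$e=\epsilon/2$ and call the longitudinal coordinate time.

We start from the Feynman rules of Ref.~\cite{js}, in which every diagram is itself a network. Let $G$ be a
one-particle irreducible self-energy diagram with $\ell(G)$ loops and symmetry factor $S_G$. A line $b$ of
duration $t_b$ is a diode of forward resistance $t_b$. Let $T$ be the duration of $G$ and $L=\sum_bt_b$ its
total length. The momentum integrals give $U^{e-2}\exp(-q^2R^0)$. Here $U$ is the determinant of the loop
resistance matrix, and $R^0$ is the resistance that $G$ would have if its lines conducted both ways.

Each line is either conducting or insulating, with a factor $-1$ in the latter case. The conducting lines
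contribute $\exp(-w\vec\lambda^2R_H)$, where $\vec\lambda$ is the replicated current, $w$ is proportional
to the bond resistance, and $H$ is the union of the conducting directed paths through $G$. They contribute
zero if there is no such path. We call $H$ a backbone of $G$. Its resistance $R_H$ is the minimum of the
power $\sum_bt_bI_b^2$ over unit flows on $H$ with all $I_b\ge0$.

The signs can be summed once and for all. The nonnegative unit flows on $G$ form a convex polytope. Its
nonempty faces correspond to the backbones $H$ and have dimension $\ell(H)$. Let $c(H)$ be the sum of the
signs of all assignments with backbone $H$. Then $\sum_{H'\supseteq H}c(H')=\delta_{H,G}$, because in this
sum each line outside $H$ is free to conduct or not. Thus $c$ is the M\"obius function of the face lattice,
and Euler's relation gives $c(H)=(-1)^{\ell(G)-\ell(H)}$. Signs of this type are familiar from series
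expansions for DP and from reliability theory~\cite{signs}. For any property $X$ of backbones we define
\begin{equation}
X^*=\sum_{H\subseteq G}(-1)^{\ell(H)}X_H .
\end{equation}
With bare coupling $g$ and distance $\tau$ from criticality, the two-point vertex function is
\begin{equation}
\Gamma=-i\omega+\tau+q^2+w\vec\lambda^2-\sum_G\Big(\frac{-g^2}{(4\pi)^{2-e}}\Big)^{\ell(G)}S_G
\int U^{e-2}\exp(i\omega T-\tau L-q^2R^0)\,\big[\exp(-w\vec\lambda^2R)\big]^* ,
\label{vertex}
\end{equation}
where the integral runs over the relative times of the vertices.

Let $L^{\rm red}_H$ be the length of the red lines of $H$, which are the lines used by every path. For
irreducible $G$,
\begin{equation}
1^*=1,\qquad L^*=0,\qquad (L^{\rm red})^*=L .
\label{euler}
\end{equation}
The first identity is Euler's relation for the whole polytope. For the second, fix a line $b$. The face
$I_b=0$ is nonempty because $G$ is irreducible. The signs of the backbones avoiding $b$ therefore sum to
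one, and those of the backbones containing $b$ sum to zero. The third follows from Euler's relation for
the nonempty face $I_b=1$.

Differentiating Eq.~(\ref{vertex}) with respect to $q^2$, $-i\omega$, $w\vec\lambda^2$ and $\tau$ inserts,
respectively,
\begin{equation}
(X_1,X_2,X_3,X_4)=(R^0,\,T,\,R^*,\,L).
\end{equation}
Only $X_3$ is absent from ordinary DP. We now look for a combination of these insertions that is simple at
three loops. Define $\rho_H$ and $\delta_G$ by
\begin{equation}
R_H=\tfrac34T+\tfrac38L_H^{\rm red}-\tfrac18L_H-\rho_H,\qquad R_G=R^0+\delta_G .
\label{rho}
\end{equation}
The quantity $\rho$ is additive for networks in series. It vanishes for a single line and for a one-loop
bubble. The quantity $\delta_G\ge0$ is the effect of rectification. Equations (\ref{euler}) and
(\ref{rho}) give $R^*=\frac34T+\frac38L-\rho^*$ and $R^0=\frac34T-\frac18L-\rho_G-\delta_G$. Hence
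\begin{equation}
Y\equiv\sum_{k=1}^4c_kX_k=4(\rho^*+\rho_G+\delta_G),\qquad (c_1,\dots,c_4)=(-4,6,-4,1).
\end{equation}
For odd $\ell(G)$ the term $\rho_G$ cancels. We show below that $\delta_G=0$ up to two loops, so
\begin{equation}
Y=0\quad(\ell=1),\qquad Y=8\rho_G\quad(\ell=2),\qquad
Y=4\sum_{\ell(H)=2}\rho_H+4\delta_G\quad(\ell=3).
\label{Y}
\end{equation}
This cancellation reduces the 17 three-loop diagrams to corrections to the two-loop ones.

There are two two-loop diagrams. Both have vertices $A,B,C,D$, separated by times $t_1,t_2,t_3$. Diagram~I
is the Wheatstone bridge with lines $AB,AC,BC,BD,CD$. Diagram~II has lines $AB,CD,AD$ and a bubble
$BC,\overline{BC}$. In both, Kirchhoff's laws give $R=T/2-t_2^2T/(2U)$, and
\begin{align}
\text{I:}&\quad S=1, & U&=4(t_1+t_2)(t_2+t_3)-t_2^2, & \rho&=t_2(t_2^2-4t_1t_3)/(8U),\nonumber\\
\text{II:}&\quad S=\tfrac12, & U&=t_2(4T-t_2), & \rho&=t_2^3/(8U).
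\end{align}
On the simplex $T=1$ we introduce the measures $d\mu=64\,S\,t_2U^{-2}dt_1dt_3$ and
$dm=8(\rho/t_2)\,d\mu$. Integration against them includes the sum over both diagrams. In the coordinates
$x=t_2/(t_1+t_2)$, $y=t_2/(t_2+t_3)$ for I, and $x=t_2/T$, $y=t_1/(t_1+t_3)$ for II, they are measures on
the unit square:
\begin{align}
d\mu_{\rm I}&=\frac{4\,dx\,dy}{(1-xy/4)^2}, &
dm_{\rm I}&=\frac{xy-4(1-x)(1-y)}{(1-xy/4)^3}\,dx\,dy,\nonumber\\
d\mu_{\rm II}&=\frac{2(1-x)\,dx\,dy}{x(1-x/4)^2}, &
dm_{\rm II}&=\frac{1-x}{2(1-x/4)^3}\,dx\,dy .
\label{measures}
\end{align}
The density of $dm$ is bounded, so $\rho$ produces no subdivergence at two loops. The total mass is
$\int dm=(16\Lambda-\frac{16}3)+\frac13=16\Lambda-5$.

Next we convert Eq.~(\ref{Y}) into a relation between exponents, using direct renormalization in the manner
of des Cloizeaux~\cite{dc}. Take the four derivatives of $\Gamma$ at $q=\tau=w=0$. Divide them by
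$-i\omega$ and transform back to time, which replaces $\exp(i\omega T)$ by the restriction $T<t$. The
resulting functions still renormalize multiplicatively. They are
\begin{equation}
\Gamma_k(t)=1+\sum_{\ell\ge1}\frac{(-v)^\ell}{\ell e}A_\ell[X_k],\qquad
A_\ell[X]=2^\ell\sum_{\ell(G)=\ell}S_G\int_{T=1}X\,(U/2^\ell)^{e-2},
\label{Gk}
\end{equation}
with $v=g^2(2t)^e/[8(4\pi)^{2-e}]$. The effective exponents $\alpha_k=-d\ln\Gamma_k/d\ln t$ are finite
after renormalization. We may therefore use $\alpha=\alpha_2$ as the renormalized coupling. Since
$A_1[X_k]=k/2$,
\begin{equation}
\alpha_k=\tfrac k2\,\alpha+b_k\alpha^2+d_k\alpha^3+\dots,
\end{equation}
with coefficients regular at $e=0$. For $t\to\infty$, scaling gives
\begin{equation}
(\alpha_1,\alpha_2,\alpha_3,\alpha_4)\to
1+\theta-\Big(\frac2z,\;1,\;\frac{\phi}{\nu_\parallel},\;\frac1{\nu_\parallel}\Big).
\label{limits}
\end{equation}
The two-loop integral that relates $v$ to $\alpha$ is elementary:
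\begin{align}
A_2[T]&=4\int_{0<s<s'<1}\Big[s'-\frac{(s+s')^2}{4}\Big]^{e-2}ds\,ds'
+2\int_0^1(1-s)\Big[s-\frac{s^2}4\Big]^{e-2}ds\nonumber\\
&=4\Big(\frac2e+2-2\Lambda\Big)-\Big(\frac1e+3+\Lambda\Big)+O(e)\equiv\frac7e+\kappa,
\qquad \kappa=5-9\Lambda+O(e).
\end{align}
It follows that $v=\alpha+(6/e+\kappa)\alpha^2+\dots$ and $d\alpha/d\ln t=e\alpha-6\alpha^2+\dots$. At the
fixed point, $e=6\theta+O(\theta^2)$.

Put $\mathcal B=\sum c_kb_k$ and $\mathcal D=\sum c_kd_k$. Equations (\ref{Y}) and (\ref{Gk}) imply
\begin{equation}
\sum_kc_k\alpha_k\Gamma_k=-v^2A_2[Y]+v^3A_3[Y]+O(v^4).
\label{sum}
\end{equation}
On the left we insert $\Gamma_k=\zeta^k[1-b_k\alpha^2/(2e)+\dots]$, where
$\zeta=\Gamma_2^{1/2}=1-\alpha/(2e)+\dots$. The terms free of $b_k$ and $d_k$ add up to
$-2\alpha\zeta(1-\zeta)^3=O(\alpha^4)$. The other terms give
$\mathcal B\alpha^2+[\mathcal D-\frac3{4e}\sum kc_kb_k]\alpha^3$. At one and two loops $\rho^*=\rho_G$, so
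that $X_3=X_1+X_4/2$. This yields $b_3=b_1+b_4/2$ for every $e$. Together with $b_2=0$ it gives
$\sum kc_kb_k=2\mathcal B$. Comparing powers of $\alpha$ in Eq.~(\ref{sum}), we find
\begin{equation}
\mathcal B=-A_2[Y]=-\int dm\,(U/4)^e,\qquad
\mathcal D=A_3[Y]+\Big(\frac{27}{2e}+2\kappa\Big)\mathcal B .
\label{BD}
\end{equation}

It remains to calculate $A_3[Y]$. All vertices are trivalent, so a two-loop backbone of a three-loop
diagram arises by deleting one line. Only copies of I and II, possibly with external legs attached, have
$\rho_H\ne0$. The sum over pairs $(G,H)$ with weight $S_G$ is thus a sum over I and II with weight $S_H$,
followed by an integral over the end points $i,j$ of an added line, at times $t_i<t_j$. The end points may
lie on the legs, but not both on the same leg. The added line multiplies $U$ by
\begin{equation}
2P(i,j)=|t_j-t_i|+R^0_H(i,j),
\end{equation}
where $R_H^0(i,j)$ is the ohmic resistance between $i$ and $j$. Normalizing the duration of I or II to one,
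in place of the duration $T_G$ of $G$, we get
\begin{equation}
A_3[Y]=\int dm\,(U/4)^e\,\Phi+\Delta,\qquad
\Phi=\int_{t_i<t_j}di\,dj\;P^{e-2}\,T_G^{-3e},\qquad \Delta=4A_3[\delta].
\label{A3}
\end{equation}

To find $P$, choose any route from $i$ to $j$. Let $f$ be the length that it traverses forward in time, and
let $v_1,v_2$ be its signed overlaps with two loops. We take the loops $AB+BC-AC$ and $BC+CD-BD$ in I, and
$AB+\frac12(BC+\overline{BC})+CD-AD$ and $BC-\overline{BC}$ in II. Minimizing the power over the loop
currents gives $P=f-N(v_1,v_2)$. In units $t_2=1$, with $a=1+t_1$ and $c=1+t_3$,
\begin{equation}
N_{\rm I}=(c\,v_1^2-v_1v_2+a\,v_2^2)/U,\qquad N_{\rm II}=v_1^2/U+v_2^2/4 .
\end{equation}

There are three kinds of contribution to $\Phi$. First, for two points a distance $s$ apart on the same
line $b$, one has $P=s(1-n_bs/t_b)$. Here $n_b=\frac12t_b\,\partial\ln U/\partial t_b$, with $U$ regarded as
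a function of the five line resistances, so that $\sum_bn_b=1$. With $\lambda_b=\ln[t_b/(1-n_b)]$,
\begin{equation}
\int_0^{t_b}(t_b-s)P^{e-2}ds=(2n_b-1)\Big(\frac1e+\lambda_b\Big)-1-2n_b+O(e).
\label{same}
\end{equation}
Second, a line from the incoming to the outgoing leg gives, for $T=1$,
\begin{equation}
\int_0^\infty s\,[s+P(A,D)]^{e-2}(1+s)^{-3e}ds=\frac1{2e}-1-\ln P(A,D)+O(e).
\label{legs}
\end{equation}

Third, the points may lie on two different lines, at least one of them internal. The integral along a leg
is immediate. For two internal lines, $P$ is a quadratic function of the positions ${\bf s}=(s,s')$ on a
polygon. If ${\bf s}_*$ is a stationary point of $P$, then
\begin{equation}
\frac1{P^2}=\frac1{2P({\bf s}_*)}\,\nabla\cdot\frac{{\bf s}-{\bf s}_*}{P}.
\end{equation}
For the two lines that leave $A$ or enter $D$ there is no stationary point, and we use
$P^{-2}=\pm(\partial_s-\partial_{s'})P^{-1}$. Either way the integral reduces to integrals of $1/P$ along
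the sides. On a side $P=P_0(1-\sigma)+P_1\sigma+k\sigma(1-\sigma)$, where $k$ is $N$ evaluated on the
increment of $(v_1,v_2)$, and
\begin{equation}
\int_0^1\frac{d\sigma}{P}=\frac1Q\ln\frac{P_0+P_1+k+Q}{P_0+P_1+k-Q},\qquad
Q^2=(P_0+P_1+k)^2-4P_0P_1 .
\label{side}
\end{equation}
At a corner where $P$ vanishes we cut off the sector $P<p_0$. The sector contributes $p_0^e/e$, the flux
through the cut contributes $1$, and $\ln p_0$ cancels against the adjacent sides.

Table~\ref{poly} lists the results. There $B'$ and $C'$ are the points simultaneous with $B$ and $C$ on the
line that bypasses these vertices. The symbol $[V|b]=\int_b dj/P(V,j)$ is $t_b$ times Eq.~(\ref{side}). The
equal-time sides give $E_A=\ln[t_1U/(4c-1)]$, $E_B=\ln\{U/[(4a-1)t_3]\}$, and $E_M$, which is
Eq.~(\ref{side}) for the side joining the pairs $\{B,B'\}$ and $\{C,C'\}$.

\begin{table}
\caption{Finite parts of the contributions to $\Phi$ from different lines, for $t_2=1$. The positions $s,s'$
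are distances from the vertices in the second column. Each entry must be supplemented by its time reverse
($A\leftrightarrow D$, $B\leftrightarrow C$, $t_1\leftrightarrow t_3$). Rows marked $\dagger$ are their own
reverse, and half of their value is listed. Entries for II include both lines of the bubble. The leading
integer of an entry, if any, is also its residue in $1/e$.}
\label{poly}
\footnotesize
\begin{ruledtabular}
\begin{tabular}{llll}
lines & from & $P$ & finite part\\ \hline
I: leg, any & & & $2+\lambda_{AB}+\lambda_{AC}+[A|BC]+[A|BD]+[A|CD]$\\
$AB,AC$ & $A,A$ & $\max(s,s')-N(s+s',0)$ &
$2+4E_A-\lambda_{AB}-\lambda_{AC}+[B|B'C]-[B|AB']-[C|AB]$\\
$AB,BC$ & $B,B$ & $s+s'-N(s+s',s')$ & $1+\{(2a-1)\lambda_{BC}+\lambda_{AB}-a[A|BC]\}/(2a)$\\
$AB,BD$ & $B,B$ & $s+s'-N(s,-s')$ &
$1+\{(2a-1)\lambda_{BD}+(2c-1)\lambda_{AB}-a[A|BD]-t_3[D|AB]\}/(2T)$\\
$BC,BD$, $s<s'$ & $B,B$ & $s'-N(s,s+s')$ &
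$1+\{(1-2a)\lambda_{BD}+2a[C|C'D]+(c-2T)[D|BC]$\\
 & & & $\qquad+(2T+2a-1)E_B\}/(2T)$\\
$BC,BD$, $s>s'$ & $B,B$ & $s-N(s,s+s')$ & $1+\{(1-2a)(\lambda_{BC}+[C|BC'])+(4a-1)E_B\}/(2a)$\\
$AB,CD$ $\dagger$ & $B,C$ & $s+s'+1-N(s+1,s'+1)$ & $\{2c[C|AB]-(a+1)[A|CD]\}/(2a+2c)$\\
$AC,BD$ $\dagger$ & $C,B$ & $\max(s+s',1)-N(s+1,s'+1)$ &
$\{4c[B|AB']-2a[A|BD]-2T[B|B'C]+(5T+1)E_M\}/(4T)$\\ \hline
II: leg, any & & & $2+\lambda_{AB}+\lambda_{AD}+2[A|BC]+[A|CD]$\\
$AB,AD$ & $A,A$ & $\max(s,s')-N(s+s',0)$ &
$2+4E_A-\lambda_{AB}-\lambda_{AD}+[B|B'D]-[B|AB']-[D|AB]$\\
$AB,BC$ & $B,B$ & $s+s'-N(s+s'/2,s')$ & $2+\{(2T-1)\lambda_{BC}+\lambda_{AB}+(a-2T)[A|BC]\}/T$\\
$BC,\overline{BC}$ $\dagger$ & $B,B$ & $\max(s,s')-N(\frac{s-s'}2,s+s')$ & $2-(2T-1)\lambda_{BC}/T$\\
$AB,CD$ $\dagger$ & $B,C$ & $s+s'+1-N(s+s'+\frac12,1)$ & $\{(2T-1)[C|AB]-(2t_3+1)[A|CD]\}/(4T)$\\
$BC,AD$, $s'>t_1+s$ & $B,A$ & $s'-N(t_1+s/2+s',s)$ & $\{2[C|C'D]-[B|B'D]+(2c+1)E_M\}/c-[D|BC]$\\
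\end{tabular}
\end{ruledtabular}
\end{table}

For both diagrams, the residue of $\Phi$ in $1/e$ is $16-3+\frac12=\frac{27}2$. The three terms come from
Table~\ref{poly}, Eq.~(\ref{same}) and Eq.~(\ref{legs}). This residue exactly cancels the pole in
Eq.~(\ref{BD}), which was obtained from one- and two-loop data alone. The cancellation checks both the
counting of diagrams and the renormalization.

Let $h$ be the finite part of $\Phi$. At the fixed point $e\simeq6\theta$, the $O(e)$ term of $\mathcal B$
joins $h$ in the combination $F=h-6\ln(U/4)$. If $\Sigma$ denotes the sum of the entries of
Table~\ref{poly} and their time reverses, then
\begin{equation}
F=\Sigma-8-\sum_b(1-2n_b)\lambda_b-\ln P(A,D)-6\ln(U/4).
\label{F}
\end{equation}
Under a rescaling of all times the logarithms on the right have total weight $16-3-1-12=0$. Hence
Eq.~(\ref{F}) may be evaluated with $t_2=1$.

Now we calculate the rectification term $\Delta$. The power is strictly convex, so it has a unique minimum
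on the polytope of flows. Let $H$ be the support of this minimum. Suppose that $H$ consists of single lines
and one-loop bubbles in series. Then the voltage drop $u$, measured from the source, is a strictly
increasing function of time alone. Any further directed path between two points of $H$ would be forward
biased and would lower the power. So in this case $H=G$, which proves that $\delta_G=0$ up to two loops.

At three loops, $H\neq G$ therefore occurs precisely when $H$ is of type I or II and the remaining line has
$u(i)\ge u(j)$ although $t_i<t_j$. Th\'evenin's theorem then gives $\delta_G=[u(i)-u(j)]^2/(2P)$. With
$\Omega$ the set of such blocked pairs, we have at $e=0$
\begin{equation}
\Delta=4\int J\,d\mu,\qquad J=\frac1{t_2}\int_\Omega di\,dj\,\frac{[u(i)-u(j)]^2}{P^3}.
\label{Delta}
\end{equation}
For $t_2=1$ the currents are fixed by $I_{AC}=c(2a-1)/U$ and $I_{BC}=T/U$ in I, and by $I_{AD}=(2T-1)/U$
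in II. In both diagrams $u(B)>u(B')$. Let $B''$ be the point after $B'$ on the same line with
$u(B'')=u(B)$, and let $C''$ be its time reverse. The set $\Omega$ consists of the following pieces.
\begin{itemize}
\item Triangles with base from $(B,B')$ to $(B,B'')$, and their time reverses. In I the apexes are $(A,A)$
and $(C,C)$. In II they are $(A,A)$ and, for each line of the bubble, the equal-time pair on that line and
$AD$ at distance $t_1/(t_1+t_3)$ from $B$.
\item In I only, the quadrilateral in $BD\times AC$ with corners $(B,B')$, $(B,B'')$, $(C'',C)$, $(C',C)$.
\end{itemize}
Where $P$ vanishes, $u(i)-u(j)$ vanishes with it. In II, $J$ also vanishes as the bubble shrinks. Thus
$\Delta$ is finite and strictly positive.

We can now collect the pieces. At the fixed point,
$\sum c_k\alpha_k=\mathcal B\theta^2+\mathcal D\theta^3+O(\epsilon^4)$. With Eqs.~(\ref{limits}),
(\ref{BD}) and (\ref{A3}) this becomes our main result,
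\begin{equation}
4\phi=1+6\nu_\parallel+\gamma-8\nu_\perp
+\nu_\parallel\big[(5-16\Lambda)\,\theta^2+\mathcal C\,\theta^3\big]+O(\epsilon^4),
\label{main}
\end{equation}
where the three-loop constant is given exactly by the convergent integrals
\begin{equation}
\mathcal C=2(5-9\Lambda)(5-16\Lambda)+\int F\,dm+4\int J\,d\mu .
\label{C}
\end{equation}

These integrals can be evaluated by hand. The logarithmic singularities of $F$ are contained in
$F_0=-2\ln[t_1t_3/(ac)]-\ln[T/(ac)]$ for I, and in $F_0=-2\ln[t_1t_3/(ac)]$ for II. Expanding the
denominators in Eq.~(\ref{measures}) and integrating term by term, we get $\int F_0\,dm=-0.647$ for I and
$1.534$ for II. The remainder $F-F_0$ varies slowly. We integrate its biquadratic interpolant on a
$3\times3$ grid of rational nodes close to the Gauss points. Table~\ref{num} contains all weights and
values.

As an example, take I with $t_1=t_2=t_3=1$. Then $[A|BC]$, $[A|BD]$, $[A|CD]$, $[C|AB]$, $[B|AB']$,
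$[B|B'C]$ and $E_M$ equal $0.8522$, $1.3176$, $0.5462$, $0.8914$, $1.4968$, $1.5615$ and $1.9194$. This
gives $F=14.806$ and $F-F_0=11.745$.

\begin{table}
\caption{Quadrature data. Nodes related by time reversal are merged. For II the $\mu$-weights come from
interpolating $J/x$ and $K/x$. The values of $J$ and of $K$ [Eq.~(\ref{K})] were obtained with low-order
Gauss rules on the polygons of $\Omega$. We estimate their accuracy at 2\% for I and 10\% for II.}
\label{num}
\begin{ruledtabular}
\begin{tabular}{llrrrrr}
 & $(x,y)$ & $m$-weight & $F-F_0$ & $\mu$-weight & $J$ & $K$\\ \hline
I & $(1/9,1/9)$ & $-0.2412$ & 11.324 & 0.306 & 0.255 & 1.85\\
  & $(1/9,1/2)$ & $-0.4445$ & 11.355 & 1.018 & 0.161 & 1.32\\
  & $(1/9,8/9)$ & $-0.0486$ & 11.268 & 0.638 & 0.067 & 0.70\\
  & $(1/2,1/2)$ & $-0.1829$ & 11.745 & 0.918 & 0.105 & 0.95\\
  & $(1/2,8/9)$ & $0.0781$ & 11.633 & 1.253 & 0.043 & 0.49\\
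  & $(8/9,8/9)$ & $0.1087$ & 11.591 & 0.471 & 0.014 & 0.20\\ \hline
II & $(1/10,1/9)$ & 0.0601 & 9.050 & 2.361 & 0.0026 & 0.087\\
  & $(1/10,1/2)$ & 0.0490 & 8.679 & 1.924 & 0.0003 & 0.025\\
  & $(2/5,1/9)$ & 0.0865 & 10.626 & 0.771 & 0.0115 & 0.18\\
  & $(2/5,1/2)$ & 0.0705 & 10.072 & 0.628 & 0.0037 & 0.084\\
  & $(4/5,1/9)$ & 0.0370 & 11.448 & 0.150 & 0.0075 & 0.11\\
  & $(4/5,1/2)$ & 0.0302 & 11.299 & 0.122 & 0.0055 & 0.083\\
\end{tabular}
\end{ruledtabular}
\end{table}

The weighted sums of $F-F_0$ are $-8.306$ for I and $3.364$ for II. Those of $J$ are $0.44$ and $0.02$.
The first term of Eq.~(\ref{C}) is $1.915$. Therefore
\begin{equation}
\int F\,dm=-4.06(5),\qquad \Delta=1.84(5),\qquad \mathcal C=-0.3(1).
\end{equation}
The uncertainties are estimates of the quadrature error, not rigorous bounds. For $F$ the main error comes
from edge terms of the type $x\ln x$, which the rule misses by about $0.004$ per unit mass and unit
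coefficient. The exponent is insensitive to such errors, because $\mathcal C$ enters it as
$\mathcal C\epsilon^3/6912$. Even replacing $F-F_0$ by its value at the central node shifts the
$\epsilon^3$ coefficient by only $4\times10^{-5}$.

Inserting $\theta=\epsilon/12+(37+322\Lambda)\epsilon^2/3456+\dots$ into the last term of
Eq.~(\ref{main}), we obtain
\begin{equation}
\phi=\frac{1+6\nu_\parallel+\gamma-8\nu_\perp}{4}+\frac{5-16\Lambda}{576}\,\epsilon^2
+0.00063(2)\,\epsilon^3+O(\epsilon^4).
\end{equation}
Expanding the first term with Eq.~(\ref{geo}) gives
\begin{equation}
\phi=1+\frac{\epsilon}{24}+\frac{151-314\Lambda}{6912}\,\epsilon^2
+\Big[\frac{12\nu_3+7z_3-\eta_3}{8}-0.00369(2)\Big]\epsilon^3+O(\epsilon^4).
\label{series}
\end{equation}
The terms through $\epsilon^2$ reproduce Eq.~(\ref{old}), which was not used in the derivation. The
$\epsilon^3$ term is new. Its only external three-loop input is the triple $\nu_3,z_3,\eta_3$ of
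Ref.~\cite{adz}, which we have not recomputed and leave in symbolic form. Rectification accounts for
$\Delta/6912=2.7\times10^{-4}$ of the $\epsilon^3$ coefficient. Consequently, a directed backbone made of
diodes and the same backbone made of ordinary resistors have different resistance exponents.

To compare with simulations, we insert numerical values of the geometric exponents into Eq.~(\ref{main}),
using $\gamma=\nu_\parallel+(d-1)\nu_\perp-2\beta$. Only the term in square brackets is then taken from
perturbation theory, and it is about one percent of the total or less. For $d=4,3,2$ we use
$(\beta,\nu_\parallel,\nu_\perp)=(0.81,1.105,0.581)$, $(0.583,1.295,0.733)$ and
$(0.2765,1.7338,1.0969)$~\cite{hsj,jensen}. The resulting values of $\phi/\nu_\parallel$ are as follows.
\begin{center}
\begin{tabular}{l@{\qquad}c@{\qquad}c@{\qquad}c}
 & $d=4$ & $d=3$ & $d=2$\\ \hline
two-loop rational approximation~\cite{hsj} & 0.95 & 0.92 & 0.92\\
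Eq.~(\ref{main}) & 0.95 & 0.87 & 0.71\\
simulation~\cite{hsj} & 0.95(1) & 0.88(2) & 0.82(2)
\end{tabular}
\end{center}
In three dimensions the earlier discrepancy disappears. In two dimensions, where $\epsilon=3$ and the
neglected terms are uncontrolled, we do not reproduce the value of Ref.~\cite{hsj}, which was measured at
separations of up to 75 steps. There our conductivity exponent $\phi+(d-1)\nu_\perp-\nu_\parallel$ is
$0.60$, to be compared with the measured values $0.6(1)$~\cite{rm} and $0.73(10)$~\cite{arora}.

The second part of this letter concerns the backbone. Two sets have to be distinguished. The geometric
backbone is the union of all directed paths between the terminals. The current-carrying backbone omits the
bonds that are shut off by reverse bias.

The mass of the geometric backbone is generated by Eq.~(\ref{vertex}) with $R_H$ replaced by $L_H$. The
corresponding insertion is $L^*$, which vanishes for every irreducible diagram by Eq.~(\ref{euler}). Thus
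\begin{equation}
\frac{\partial\Gamma}{\partial(w\vec\lambda^2)}\bigg|_{w=0}=1
\label{ward}
\end{equation}
to all orders, for all $q$, $\omega$ and $\tau$. This is the identity sought in Ref.~\cite{js}. It holds
for each integrand separately, as a consequence of Euler's relation. The effective exponent of the insertion
is zero, so the mass grows as $t^{1+\theta}$. A mass growing as $t^\chi$ corresponds to the local dimension
$1+z(\chi-1)$~\cite{js}. Hence $D_B=1-\eta=d-2\beta/\nu_\perp$ to all orders, as the known scaling
argument predicts. In the same way, $(L^{\rm red})^*=L$ identifies the insertion for red bonds with that
for $\tau$. This gives Coniglio's law $t^{1/\nu_\parallel}$ for their number~\cite{coniglio}, which
Ref.~\cite{sj} verified to two loops.

For the current-carrying backbone we must subtract from $L_H$ the length of the blocked lines. We have
shown that no line is blocked up to two loops, and that at most one is blocked at three loops. The
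insertion therefore vanishes for $\ell\le2$. For $\ell=3$ it equals $t_j-t_i$ on $\Omega$ and zero
elsewhere. By Eq.~(\ref{Gk}), its effective exponent at the fixed point is
$2\theta^3\int K\,d\mu+O(\epsilon^4)$, with
\begin{equation}
K=\frac1{t_2}\int_\Omega di\,dj\,\frac{t_j-t_i}{P^2}>0 .
\label{K}
\end{equation}
The integral converges for the same reasons as $\Delta$, and Table~\ref{num} gives $\int K\,d\mu=4.4(2)$.
The dimension $D_I$ of the current-carrying bonds is thus
\begin{equation}
D_I=D_B-\frac{\epsilon^3}{432}\int K\,d\mu+O(\epsilon^4)
=d-\frac{2\beta}{\nu_\perp}-0.010(1)\,\epsilon^3+O(\epsilon^4).
\label{DI}
\end{equation}
The sign of the correction does not depend on the quadrature. References~\cite{js,sj} identify the two
backbones, which is correct at the order considered there. Equation~(\ref{DI}) shows that, just below five
dimensions, the current uses a vanishing fraction of a large geometric backbone.

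In summary, Eqs.~(\ref{main}) and (\ref{series}) bring the resistance exponent of DP to the same order as
the geometric exponents. Up to two loops the diodes only select which paths are available. At three loops
they also shut off some of those paths, which raises $\phi$ and thins out the current-carrying set. A
simulation could test the latter effect by measuring the fraction of backbone bonds that carry current,
which should decay as the small power $t^{-(D_B-D_I)/z}$.

\end{document}
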